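\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\gsa}{g^{(2)}_{s,a}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{Bell correlations between light and vibration\\ without fair sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\bf
Spontaneous Raman scattering entangles light with the vibrations of ordinary materials.
The resulting Bell correlations have been seen in diamond at room temperature, but only under the fair sampling assumption, since one phonon in four thousand is detected.
Here we prove that this assumption can be dropped at the same efficiencies, if each party uses linear optics to select one superposition of many time bins.
With one click detector per side, the Stokes--anti-Stokes cross-correlation needed for a violation grows only as the logarithm of the loss, and this growth is optimal.
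When the noise is that of room-temperature phonons, 1001 time bins suffice.
With photon counting on the Stokes side, we find the threshold itself: a cross-correlation above $1+\ln(1/p)$ gives a violation, where $p$ is the Stokes click probability, and a local model matches this value in the limit of weak read-out.
The published parameters of the diamond experiment, noise included, lie well above the threshold, although this second test relies on events too rare to record.
\end{quote}

\section*{Introduction}

A Bell violation rules out local explanations of an experiment only if the undetected events are accounted for. With two settings and two outcomes per party, this calls for detectors of efficiency above $2/3$ \cite{eberhard}. Mechanical vibrations are usually read out far less efficiently. The Bell test on cryogenic optomechanical resonators \cite{marinkovic} therefore assumed fair sampling. A proposal that avoids the assumption needs either $67\%$ detection efficiency or $52\%$ phonon-to-photon conversion, with everything else perfect \cite{vivoli}.

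Tarrago Velez, Sudhir, Sangouard and Galland \cite{source} brought such tests to ambient conditions. Using two time bins and an optical phonon of bulk diamond, they measured a CHSH value of $2.360\pm0.025$. Their efficiencies were $0.1$ for the Stokes photon and $2.54\times10^{-4}$ for the phonon. As they point out, the violation concerns a filtered version of the state.

High-dimensional entanglement is known to help against loss. For ideal maximally entangled states, the critical efficiency falls exponentially with the dimension \cite{massar}, and loss-resistant Bell inequalities can be derived from communication complexity \cite{laplante}. Steering, in which one device is trusted, has been demonstrated under high loss with one detector per side \cite{srivastav}. Very recently, Barizien et al.\ \cite{barizien} and Zhang, Wang and Chen \cite{zhang} proved that sufficiently many copies of any distillable state violate a Bell inequality without post-selection, extending Refs.~\cite{palazuelos,cavalcanti}. Their theorems cover the Raman state whenever it is entangled, but they use ideal filters and ideal joint measurements on many quanta.

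Two questions remain. Can linear optics and lossy, noisy photodetectors reveal the nonlocality of the unfiltered Raman state? If so, how much noise can they tolerate?

In this work we answer the first question positively, and we answer the second for measurements that select one temporal mode on each side. We derive two Bell inequalities and a matching local model. Multiple pairs, thermal phonons and dark counts are included to all orders. The work is theoretical, and every experimental value quoted comes from Ref.~\cite{source}.

\section*{Materials and Methods}

One run consists of a train of write--read pulse pairs, spaced by much more than the phonon lifetime. Each write pulse prepares a two-mode squeezed state of a Stokes mode and the vibration, with mean pair number $n$. The read pulse then converts the vibration into anti-Stokes light. Alice receives the Stokes modes $\hat a_i$ with overall efficiency $\eta_A$. Bob receives the anti-Stokes modes $\hat b_i$ with overall efficiency $\eta_B$, which includes the conversion. Noise adds $\nu_A$ and $\nu_B$ thermal photons per bin. The bins are independent, and each is in a zero-mean Gaussian state whose non-zero second moments are given by
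\begin{equation}\label{moments}
n_A=\av{\hat a_i^\dagger\hat a_i}=\eta_An+\nu_A,\quad
n_B=\av{\hat b_i^\dagger\hat b_i}=\eta_Bn+\nu_B,\quad
c=\av{\hat a_i\hat b_i}=\sqrt{\eta_A\eta_B\,n(n+1)} .
\end{equation}
For click detectors this is equivalent to the loss and dark-count model of Ref.~\cite{source} (see Supplementary Material, SM, Section~\ref{sec:stat}). We use three derived parameters,
\begin{equation}
p_A=\frac{n_A}{1+n_A},\qquad p_B=\frac{n_B}{1+n_B},\qquad r=\frac{c^2}{n_An_B}.
\end{equation}
The first two are the click probabilities in one mode. The third is a signal-to-noise ratio, which is unchanged by any attenuation acting equally on signal and noise. The state is entangled exactly when $r>1$.

A setting is a unit vector, defined up to a phase, with one entry per bin. Given $u$, Alice sends the mode $\sum_i\bar u_i\hat a_i$ to her detector. Given $v$, Bob sends $\sum_iv_i\hat b_i$ to his. Switches, delay lines, phase shifters and beam splitters suffice for this. Uniform loss and noise commute with such a network, so eq.~\eqref{moments} also accounts for the detectors placed after it.

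Bob outputs 1 if his detector clicks, and Alice outputs 1 if she registers at least $K$ photons. Every other event is given the outcome 0. The marginal probabilities of the outcome 1 are $p_A^K$ and $p_B$. The joint probability depends on the settings through $t=\sum_i\bar u_iv_i$:
\begin{equation}\label{QK}
P(1,1|u,v)=Q_K(|t|^2),\qquad
Q_K(\zeta)=p_A^K\left[1-(1-p_B)\left(\frac{1-rp_B\zeta}{1-\kappa\zeta}\right)^{K}\right],
\end{equation}
where $\kappa=rp_Ap_B$. For two click detectors ($K=1$) it reduces to
\begin{equation}\label{Q1}
Q_1(\zeta)=p_Ap_B\left[1+\frac{\rho\,\zeta}{1-\kappa\zeta}\right],\qquad \rho=r(1-p_A)(1-p_B).
\end{equation}
The usual cross-correlation is thus $\gsa=1+\rho/(1-\kappa)\simeq1+r$.

The statistics are called local if each outcome can be generated from the party's own setting and a shared variable $\lambda$ that is independent of the settings. In particular,
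\begin{equation}\label{lhv}
P(1,1|u,v)=\E_\lambda[f_\lambda(u)g_\lambda(v)],\qquad P_A(1|u)=\E_\lambda f_\lambda(u),\qquad 0\le f_\lambda,g_\lambda\le1 .
\end{equation}
Whether a detector fires may depend on $\lambda$ and on the local setting in any way. Excluding eq.~\eqref{lhv} therefore needs no fair sampling assumption.

\section*{Results}

\subsection*{Bell correlations with two click detectors}

Let Alice and Bob independently draw uniformly random unit vectors $x,y\in\mathbb R^M$, with $M\ge2$. Write $s=x\cdot y$. Let $P$ be the probability of a coincidence in one run, and let $\av{\cdot}_c$ be the average over coincidences.

\medskip\noindent\textbf{Result 1.} \emph{Every local model obeys}
\begin{equation}\label{bell1}
V\equiv M\av{s^2}_c-(M-2)\av{s}_c^2\;\ge\;P^{2/M}.
\end{equation}
\emph{For any $\epsilon>0$ and all sufficiently small $p_A$ and $p_B$, the statistics \eqref{Q1} violate this inequality for a suitable $M$ whenever}
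\begin{equation}\label{loglaw}
r\ge(8+\epsilon)\ln\frac1{p_Ap_B}.
\end{equation}

The proof is in SM, Section~\ref{sec:var}. The quantity $V$ is essentially the variance of $s$ among coincidences, relative to its variance among all runs. Local devices can reduce this variance by choosing when to fire, but a fixed reduction makes coincidences exponentially rare in $M$. The undetected runs enter the inequality through $P$.

To obtain a violation, the parties use $M+1$ bins and the modes
\begin{equation}\label{modes}
u=(\sqrt\delta,\sqrt{1-\delta}\,x),\qquad v=(\sqrt\delta,\sqrt{1-\delta}\,y).
\end{equation}
As in Ref.~\cite{barizien}, one component serves as a fixed reference. Its pair amplitude interferes with that of the other bins and suppresses coincidences on one flank of the distribution of $s$. The distribution narrows, while $P$ never drops below $p_Ap_B$.

Table~\ref{tab} gives two explicit violations for diamond at room temperature. The first has the efficiencies of Ref.~\cite{source}. It assumes that thermal phonons are the only noise, which means an anti-Stokes background about twenty times lower than the one reported there.

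\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$\eta_A$&$\eta_B$&$n$&$r$&$P$&Quantum value of $V$&Local bound $P^{2/M}$\\\hline
$0.1$&$2.54\times10^{-4}$&$3\times10^{-4}$&$500$&$9.8\times10^{-11}$&$<0.930$&$>0.954$\\
$0.3$&$0.3$&$2\times10^{-3}$&$271$&$2.6\times10^{-6}$&$<0.960$&$>0.974$\\\hline
\end{tabular}
\caption{\label{tab}\textbf{Predicted violations with 1001 time bins.} Both rows use $M=1000$, $\delta=0.1$, $\nu_A=0$ and $\nu_B=\eta_Bn_{\rm th}$, with thermal occupancy $n_{\rm th}=1.7\times10^{-3}$ and no phase noise.}
\end{table}

The logarithm in eq.~\eqref{loglaw} is a quadratic improvement on the Razborov test of Ref.~\cite{barizien}, which can also be run with one detector per side. That test compares the overlaps $t=0$ and $t=1/(m+1)$, so it needs $r\gtrsim m^2$. Its local bound $2^{-\Theta(m)}$ needs $m\gtrsim\ln(1/p_Ap_B)$. It therefore requires $r$ of order $\ln^2(1/p_Ap_B)$. We show next that the first power cannot be lowered.

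\subsection*{Threshold with photon counting}

Now let Alice count the photons in her mode, while Bob keeps his click detector.

\medskip\noindent\textbf{Result 2.} \emph{Let $\Gamma=r(1-p_A)$.}

\emph{(a) If $\Gamma>\ln(1/p_A)$, the statistics \eqref{QK} have no local model for some finite $K$, number of bins and set of settings.}

\emph{(b) If $\Gamma\le(1-3rp_B)\ln(1/p_A)$, a local model exactly reproduces the joint distribution of Alice's photon number and Bob's click, for any number of bins and all settings.}
\medskip

The proofs are in SM, Sections~\ref{sec:count} and \ref{sec:local}. The two conditions meet in the limit of weak read-out, $p_B\to0$. Since $\Gamma\ge\gsa-1$, part (a) gives a sufficient criterion in terms of two routinely measured numbers:
\begin{equation}\label{crit}
\gsa>1+\ln(1/p_A).
\end{equation}
The phonon detection efficiency matters only through its effect on $\gsa$.

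The threshold has a simple origin. Detecting $K$ Stokes photons has probability about $p_A^K$, and it raises the intensity in Bob's matched mode by $K\Gamma$ times its mean. A classical Gaussian field, conditioned on an equally rare event, gains at most $K\ln(1/p_A)$ times its mean. Part (a) shows that no other local mechanism can close this gap.

The parameters reported in Ref.~\cite{source} are $n=2.2\times10^{-3}$, $\eta_A=0.1$, $\eta_B=2.54\times10^{-4}$ and $\nu_A=\nu_B=9\times10^{-6}$. They give $p_A=2.29\times10^{-4}$, $p_B=9.56\times10^{-6}$ and
\begin{equation}
\Gamma=25.6,\qquad \ln(1/p_A)=8.38 .
\end{equation}
Here the thresholds in (a) and (b) agree to better than $0.1\%$. Part (a) also survives phase noise. Independent, identically distributed phase errors $\theta_i$ on the bins replace $\Gamma$ by $\chi\Gamma$, where $\chi=|\E e^{i\theta_i}|^2$. If we attribute the reported drop in visibility from $0.93$ to $0.76$ to such errors, then $\chi=0.82$ and $\chi\Gamma\simeq21$. A long enough train of these pulses is therefore Bell nonlocal under linear optics and photodetection, with all of its loss and noise.

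Part (b) also applies to two click detectors, and then the roles of the parties can be exchanged. As $rp_A$ and $rp_B$ tend to zero, it gives a local model up to $r=(1-o(1))\max\{\ln(1/p_A),\ln(1/p_B)\}$. This maximum is at least $\frac12\ln(1/p_Ap_B)$, so eq.~\eqref{loglaw} is optimal to within a factor of 16.

\subsection*{Persistence under phonon decay}

As in Ref.~\cite{source}, we describe a write--read delay $\Delta t$ by $\eta_B\to\eta_Be^{-\Delta t/\tau}$ at fixed $\nu_B$, with $\tau=3.78$~ps. Without phase noise, the condition of Result~2(a) becomes
\begin{equation}\label{life}
\Delta t<\tau\ln\left[\frac{\eta_B}{\nu_B}\left(\frac{\eta_An(n+1)}{n_A(1+n_A)\ln(1+1/n_A)}-n\right)\right].
\end{equation}
The right-hand side is $4.4$~ps for the reported parameters. It rises to $5.4$~ps if $n$ is increased to $0.04$ with the other parameters fixed.

Ref.~\cite{source} also considered perfect detection and purely thermal noise, and predicted a post-selected CHSH violation lasting $18.4$~ps. For $\eta_A=1$, $\nu_A=0$ and $\nu_B=\eta_Bn_{\rm th}$, eq.~\eqref{life} gives $21.0$~ps at $n=1$, and it tends to $\tau\ln[1/(2n_{\rm th})]=21.5$~ps at large $n$. These longer times hold without post-selection and for any $\eta_B>0$. The entanglement itself vanishes at $\tau\ln(1/n_{\rm th})=24.1$~ps.

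\section*{Discussion}

We have shown that Bell correlations between light and vibration do not depend on fair sampling, even when almost every phonon escapes detection. A high cross-correlation can substitute for a high efficiency. High-frequency phonons suit this exchange because their thermal occupancy is small at room temperature. The proofs use only eq.~\eqref{moments}, so they apply equally to optomechanical resonators, atomic ensembles and down-conversion sources described by that state.

The two tests differ greatly in cost. The test behind Result~2(a) needs a very large $K$, and its events are far too rare to record. It settles whether a local model exists, but it is not an experimental proposal. The test of Result~1 uses ordinary twofold coincidences. As a rough estimate, resolving the gaps in Table~\ref{tab} takes $10^5$ coincidences, or about $10^{15}$ runs for the first row and $10^{11}$ for the second. Only the second is a plausible target, at about two weeks of an 80~MHz pulse train. It requires phase-stable control of a thousand bins, with the insertion loss counted in $\eta_A$ and $\eta_B$. We have not determined whether two click detectors suffice at the reported value $r\simeq26$.

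Inequality \eqref{bell1} also has a consequence outside optics. Isotropic states of dimension $d$ are local for projective measurements up to a visibility of about $(\ln d)/d$ \cite{almeida}. The best violation we know of, from the Khot--Vishnoi game, needs a visibility of order $(\ln d)^2/d$ \cite{buhrman,cavalcanti}. Inequality \eqref{bell1} is violated at $(16+o(1))(\ln d)/d$ (SM, Section~\ref{sec:asym}), which fixes the order of this threshold.

\section*{Supplementary Material}
The proofs and the worked examples follow the references.

\newpage

\section{Detection statistics}\label{sec:stat}

\paragraph{Noise model.}
Send a coherent state $|\alpha\rangle$ through a channel with transmission $\eta$ and $\nu$ added thermal photons. An ideal click detector then stays silent with probability $(1+\nu)^{-1}\exp[-\eta|\alpha|^2/(1+\nu)]$. The no-click operator is therefore $(1-p_{dc})(1-\eta')^{\hat a^\dagger\hat a}$, with $p_{dc}=\nu/(1+\nu)$ and $\eta'=\eta/(1+\nu)$. This is the detector of Ref.~\cite{source}. The factors $1+\nu$ do not affect any digit quoted here. When Alice counts photons, we keep the same thermal description of her noise.

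\paragraph{Joint probabilities.}
The two selected modes are in a Gaussian state with moments $n_A$, $n_B$ and $ct$. By Wick's theorem, their photon numbers have the generating function
\begin{equation}
\av{(1-z)^{N_A}(1-z')^{N_B}}=\frac1{(1+n_Az)(1+n_Bz')-c^2|t|^2zz'} .
\end{equation}
Setting $z'=0$ shows that $N_A$ is geometric with mean $n_A$. Setting $z'=1$ shows that Bob's detector is silent with probability $1-p_B$, and that $N_A$ is then geometric with mean $n_A(1-rp_B|t|^2)$. A geometric variable of mean $\mu$ is at least $K$ with probability $[\mu/(1+\mu)]^K$. Hence
\begin{equation}\label{silent}
P(N_A\ge K)=p_A^K,\qquad
P(N_A\ge K,\text{ no click})=(1-p_B)\left(p_A\,\frac{1-rp_B|t|^2}{1-\kappa|t|^2}\right)^K .
\end{equation}
Their difference is eq.~\eqref{QK}.

Equation \eqref{moments} implies $c^2\le n_B(1+n_A)$, that is, $rp_A\le1$. Thus $\kappa\le p_B<1$, and $\gsa-1=\Gamma(1-p_B)/(1-\kappa)\le\Gamma$.

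\paragraph{Finitely many settings.}
Our inequalities are averages over a compact set of settings. Divide this set into finitely many small cells, and use one representative setting per cell. A local model for the representatives gives a local model on the whole set, constant on each cell. Its probabilities converge uniformly to eq.~\eqref{QK} as the cells shrink. Any strict violation therefore persists with finitely many settings.

\section{The two-detector inequality}\label{sec:var}

\subsection{Local bound}

The key step is a quadratic moment--entropy inequality for independent vectors, of the type studied in Ref.~\cite{lyz}. The fact that inner products between large sets cannot concentrate also underlies the gap-Hamming bound of Ref.~\cite{cr}.

Write $x=X/|X|$ and $y=Y/|Y|$, where $X$ and $Y$ are independent standard Gaussian vectors in $\mathbb R^M$ with density $\gamma$. The devices receive only $x$ and $y$. The lengths $|X|$ and $|Y|$ are thus independent of the directions, of $\lambda$ and of the outcomes.

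Fix $\lambda$, and put $\alpha=\E f_\lambda(x)$ and $\beta=\E g_\lambda(y)$. Values of $\lambda$ with $\alpha\beta=0$ produce no coincidences and can be ignored. Given $\lambda$ and a coincidence, $X$ and $Y$ are still independent, with densities $f_\lambda\gamma/\alpha$ and $g_\lambda\gamma/\beta$. Call their means $m_A,m_B$ and their covariance matrices $\Sigma_A,\Sigma_B$.

We have $f_\lambda\le1$, and the conditional mean of $|X|^2$ is still $M$. The conditional differential entropy of $X$ is therefore at least $\ln\alpha+\frac M2\ln(2\pi e)$. It is also at most $\frac12\ln\det(2\pi e\Sigma_A)$, since Gaussians maximize entropy at fixed covariance. So $\det\Sigma_A\ge\alpha^2$, and likewise $\det\Sigma_B\ge\beta^2$. By independence,
\begin{align}
\Var(X\cdot Y\,|\,\lambda,\text{coincidence})
&=\tr(\Sigma_A\Sigma_B)+m_A^{T}\Sigma_Bm_A+m_B^{T}\Sigma_Am_B\nonumber\\
&\ge M(\det\Sigma_A\det\Sigma_B)^{1/M}\ \ge\ M(\alpha\beta)^{2/M}.
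\end{align}
The first inequality compares the arithmetic and geometric means of the eigenvalues of $\Sigma_A^{1/2}\Sigma_B\Sigma_A^{1/2}$.

Among coincidences, $\lambda$ is reweighted by $\alpha\beta/P$, where $P=\E_\lambda[\alpha\beta]$. The variance of a mixture is at least the mean of the variances. With Jensen's inequality, this gives
\begin{equation}
\Var_c(X\cdot Y)\ge\frac MP\,\E_\lambda\big[(\alpha\beta)^{1+2/M}\big]\ge MP^{2/M}.
\end{equation}
On the other hand, $X\cdot Y=|X||Y|s$, so $\Var_c(X\cdot Y)=M^2\av{s^2}_c-(\E|X|)^4\av s_c^2$. The Gaussian Poincar\'e inequality gives $\Var|X|\le1$, and hence $(\E|X|)^4\ge(M-1)^2\ge M(M-2)$. Therefore $\Var_c(X\cdot Y)\le MV$, which proves eq.~\eqref{bell1}.

\subsection{Quantum value}

For the modes \eqref{modes}, $t=\delta+(1-\delta)s$. Write $1+\rho t^2=a_0+2a_1s+a_2s^2$, where
\begin{equation}
a_0=1+\rho\delta^2,\qquad a_1=\rho\delta(1-\delta),\qquad a_2=\rho(1-\delta)^2,
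\end{equation}
and put $Z=a_0+a_2/M$. Over all runs, the odd moments of $s$ vanish, $\E s^2=1/M$ and $\E s^4=3/[M(M+2)]$. Let $\av\cdot_0$ be the average with weight $(1+\rho t^2)/Z$. Then
\begin{equation}
\av s_0=\frac{2a_1}{MZ},\qquad
M\av{s^2}_0=\frac{a_0+3a_2/(M+2)}Z\le1+\frac{2a_2}{MZ}\le3 .
\end{equation}

Put $\kappa'=\kappa/(1-\kappa)$. The exact probability \eqref{Q1} equals $p_Ap_B(1+\rho t^2)$ times a factor between $1$ and $1+\kappa'$. The ratio of the normalized weights in $\av\cdot_c$ and $\av\cdot_0$ therefore differs from 1 by at most $\kappa'$. This gives $M\av{s^2}_c\le M\av{s^2}_0+3\kappa'$ and $|\av s_c-\av s_0|\le\kappa'\sqrt{3/M}$. Since $|\av s_0|\le\sqrt{3/M}$, we also have $\av s_c^2\ge\av s_0^2-6\kappa'/M$. Altogether,
\begin{equation}\label{Vq}
V\le1+\frac{2a_2}{MZ}-\frac{4(M-2)a_1^2}{M^2Z^2}+9\kappa',\qquad P\ge p_Ap_BZ .
\end{equation}

\subsection{Example calculations}

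In both rows of Table~\ref{tab}, $r=(1+n)/(n+n_{\rm th})$.

In the first row, $p_A=3.00\times10^{-5}$, $p_B=5.08\times10^{-7}$, $\rho=500.1$ and $\kappa'<10^{-8}$. Then $a_1=45.01$, $a_2=405.1$ and $Z=6.406$. The bound on $V$ evaluates to $1+0.1265-0.1971=0.9294$. With $\ln(1/P)\le23.06$, the local bound is at least $0.9549$.

In the second row, $p_A=6.00\times10^{-4}$, $p_B=1.109\times10^{-3}$, $\rho=270.3$ and $\kappa'=1.80\times10^{-4}$. Then $a_1=24.33$, $a_2=219.0$ and $Z=3.922$. The bound on $V$ evaluates to $1+0.1117-0.1536+0.0016=0.9597$. With $\ln(1/P)\le12.86$, the local bound is at least $0.9746$.

\subsection{High loss and high dimension}\label{sec:asym}

Let $p_A,p_B\to0$, and put $\ell_{AB}=\ln(1/p_Ap_B)$. Alice can lower $r$ without changing $p_A$ or $p_B$, by putting part of her mode in a spare bin that Bob ignores. We may thus assume $r=(8+\epsilon)\ell_{AB}$.

Take $\delta=\sqrt{3/\rho}$ and $M=\lceil\rho^2\rceil$. Then $a_0=4$, $a_1^2\sim3\rho$, $a_2\sim\rho$, $Z\to4$ and $M\kappa'\to0$. Equation \eqref{Vq} gives
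\begin{equation}
\frac M2(1-V)\ge\Big(\frac38-\frac14-o(1)\Big)\rho=(1-o(1))\frac r8 .
\end{equation}
Inequality \eqref{bell1} would require $\frac M2(1-V)\le\frac M2(1-P^{2/M})\le\ln(1/P)\le\ell_{AB}$. It is therefore violated, which completes the proof of Result~1.

Now consider the isotropic state $w\Phi_d+(1-w)I/d^2$, where $\Phi_d$ projects on $d^{-1/2}\sum_i|ii\rangle$. Projecting on the real vectors \eqref{modes} with $M=d-1$ gives
\[
P(1,1|u,v)=\frac{1-w}{d^2}\,(1+\rho t^2),\qquad \rho=\frac{wd}{1-w}.
\]
For $w=(16+\epsilon)(\ln d)/d$ we have $1\ll\rho\ll M$. The same calculation applies with $\kappa'=0$ and $\ell_{AB}=2\ln d+o(1)$, and it gives a violation for large $d$.

\section{Violation above the photon-counting threshold}\label{sec:count}

\subsection{Notation and standard facts}

In this section there are $M$ bins, and we identify $\mathbb C^M$ with $\mathbb R^{2M}$. Let $X$ and $Y$ be independent standard Gaussian vectors in this space. The settings $u$ and $v$ are the modes along $X$ and $Y$. The response functions are then functions of $X$ or $Y$ that are invariant under a global phase.

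Let $\Pi_d$ be the orthogonal projection on Hermite polynomials of total degree $d$. Its kernel is $\Pi_d(X,Y)=\sum_{|\mathbf k|=d}\mathrm{He}_{\mathbf k}(X)\mathrm{He}_{\mathbf k}(Y)/\mathbf k!$. For a square-integrable function $g$, write $g_d=\Pi_dg$. We use four standard facts \cite{janson,ledoux}.

\begin{itemize}
\item[(F1)] There is a symmetric tensor $T_d$ with $g_d(x)=\langle T_d,H_d(x)\rangle$ and $\|g_d\|_2^2=d!\|T_d\|^2$, where $H_d$ is the Hermite tensor. Let $T_d^{(i)}(x)$ be the contraction of $T_d$ with $H_i(x)$. Then
\[
g_d(x+m)=\sum_{i=0}^d\binom di\langle T_d^{(i)}(x),m^{\otimes(d-i)}\rangle,\qquad \E\|T_d^{(i)}(X)\|^2=i!\|T_d\|^2 .
\]
The term $i=0$, denoted $G_d(m)$, is the degree-$d$ part of the Taylor series of $\E g(X+m)$.
\item[(F2)] Mehler's formula: $\E\,g(\vartheta x+\sqrt{1-\vartheta^2}\,X)=\sum_d\vartheta^dg_d(x)$ for $0\le\vartheta\le1$.
\item[(F3)] Hypercontractivity: $\|g_d\|_q\le(q-1)^{d/2}\|g_d\|_2$ for $q\ge2$.
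\item[(F4)] Isoperimetry: if a set has Gaussian measure at least $1/2$, the points at distance more than $R$ from it have measure at most $e^{-R^2/2}$.
\end{itemize}

\subsection{The Bell inequality}

Let $h=\sum_jh_jL_j$ be a polynomial that is non-negative on $[0,\infty)$, expanded in Laguerre polynomials. Let $\Lambda\ge2$, and put
\begin{equation}
w_j=\frac{(-1)^jj!\,h_j}{\Lambda^{j}},\qquad C=\sum_j8^jj!\,|h_j|,\qquad
B_j=\E\big[\Pi_{2j}(X,Y)P(1,1|u,v)\big].
\end{equation}
Let $\bar P_A=\E P_A(1|u)$. We show that, for every $M$, all local models obey
\begin{equation}\label{bell2}
\sum_jw_jB_j\ \ge\ -C\left(\sqrt{2/\Lambda}\;\bar P_A+e^{1-\Lambda}\right).
\end{equation}

The inequality is linear, so it suffices to treat one pair of response functions $f,g$. The left-hand side is then $\E[f(X)\Psi(X)]$, where $\Psi=\sum_jw_jg_{2j}$. We show that $\Psi$ is almost non-negative outside a set of measure $e^{-\Lambda}$. The use of isoperimetry follows Borell's treatment of large deviations for Gaussian polynomials, as presented in Ref.~\cite{ledoux}. Put $R=\sqrt{2\Lambda}$.

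\paragraph{Step 1: the leading part is non-negative on a ball.}
Let $0<|m|\le R$. Put $a=|m|^2/2$ and $\sigma=|\sum_i\bar m_iX_i|^2/(2|m|^2)$. Start from $\E g(X+m)=\E[g(X)e^{m\cdot X-a}]$, where the dot is the real inner product. Since $g$ is phase invariant, we may average the exponential over the global phase of $X$. This gives
\begin{equation}
\E g(X+m)=\E\big[g(X)\,e^{-a}I_0(2\sqrt{a\sigma})\big]=\sum_j\frac{(-a)^j}{j!}\,\E[g(X)L_j(\sigma)],
\end{equation}
by the Bessel generating function of the $L_j$. The variable $\sigma$ depends on $m$ only through its direction, so the $j$th term is $G_{2j}(m)$. Hence
\begin{equation}\label{pos}
\sum_jw_jG_{2j}(m)=\E\Big[g(X)\sum_jh_j(a/\Lambda)^jL_j(\sigma)\Big]\ \ge\ 0 .
\end{equation}
To see the sign, note that $L_j(|z|^2/2)$ is a Hermite polynomial of degree $2j$ on $\mathbb R^2$. By (F2) with $\vartheta^2=a/\Lambda\le1$, the inner sum is an average of values of $h$, which are non-negative. The inequality extends to $m=0$ by continuity.

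\paragraph{Step 2: the remainder is small on half of the space.}
By (F1) and eq.~\eqref{pos}, $\Psi(x+m)\ge-\Delta(x)$ for all $x$ and all $|m|\le R$, where
\[
\Delta(x)=\sum_j|w_j|\sum_{i=1}^{2j}\binom{2j}iR^{2j-i}\,\|T_{2j}^{(i)}(x)\| .
\]
Because $\|g_{2j}\|_2\le1$, each norm in this sum has mean at most 1. As $R\ge1$, we get $\E\Delta(X)\le\sum_j|w_j|4^jR^{2j-1}=C/R$. By Markov's inequality, the closed set $\{\Delta\le2C/R\}$ has measure at least $1/2$. By (F4), $\Psi\ge-2C/R$ outside a set $\mathcal N$ of measure at most $e^{-\Lambda}$.

\paragraph{Step 3: the exceptional set contributes little.}
By (F3) with $q=\Lambda$, $\|\Psi\|_\Lambda\le\sum_j|w_j|\Lambda^j\le C$. H\"older's inequality gives
\[
\E[1_{\mathcal N}|\Psi|]\le C\,(e^{-\Lambda})^{1-1/\Lambda}=Ce^{1-\Lambda}.
\]
Since $0\le f\le1$, we conclude that $\E[f\Psi]\ge-(2C/R)\,\E f-Ce^{1-\Lambda}$. This is eq.~\eqref{bell2}.

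\subsection{Quantum value for many time bins}

Fix $K$ and expand $Q_K(\zeta)=\sum_iq_i\zeta^i$. The only possible pole is at $1/\kappa>1$, so $\sum_i|q_i|<\infty$. We claim that
\begin{equation}\label{limit}
B_j\to q_j\qquad\text{as }M\to\infty .
\end{equation}

Fix $i$. The operator $\phi(X)=(|u\rangle\langle u|)^{\otimes i}$ has unit Hilbert--Schmidt norm, and $|t|^{2i}=\tr[\phi(X)\phi(Y)]$. Define
\[
\beta_d=\E[\Pi_d(X,Y)|t|^{2i}]=\E\tr[\phi_d(X)\phi_d(X)],
\]
so that $\sum_d|\beta_d|\le1$. By (F2), $\sum_d\beta_d\vartheta^d$ is the mean of $|t|^{2i}$ when Bob's vector is replaced by $\vartheta X+\sqrt{1-\vartheta^2}\,Y$. In that case $t\to\vartheta$ in probability, by the law of large numbers. The sum therefore tends to $\vartheta^{2i}$ for each $\vartheta\in(0,1)$.

These power series are bounded by 1 on the unit disc. By Vitali's theorem their coefficients converge, so $\beta_d\to\delta_{d,2i}$. Dominated convergence in the sum over $i$ gives eq.~\eqref{limit}.

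With phase errors, $t=\sum_k\bar u_kv_ke^{i\theta_k}$, and the second factor $\phi$ is composed with a diagonal unitary. The bound $\sum_d|\beta_d|\le1$ still holds, by the Cauchy--Schwarz inequality, and now $|t|^2\to\chi\vartheta^2$. Thus $B_j\to\chi^jq_j$. In the next subsection this replaces $\Gamma$ by $\chi\Gamma$.

\subsection{Choice of parameters}

Suppose that $\Gamma>\ell_A\equiv\ln(1/p_A)$. Choose $\ell$ with $\max\{\ell_A,\,p_B\Gamma\}<\ell<\Gamma$, and set
\[
\Lambda=K\ell,\qquad b=p_B\Gamma/\ell,\qquad\text{so that } p_B<b<1 .
\]
We have $\bar P_A=p_A^K=e^{-K\ell_A}$. For fixed $h$, the right-hand side of eq.~\eqref{bell2}, divided by $p_A^K$, therefore tends to $0$ as $K\to\infty$.

By eq.~\eqref{QK}, $p_A^{-K}Q_K(z/\Lambda)\to1-(1-p_B)e^{-bz}$, uniformly on bounded sets of complex $z$. The Taylor coefficients converge as well, so
\begin{equation}\label{W}
p_A^{-K}\sum_jw_jq_j\ \longrightarrow\ W\equiv h_0-(1-p_B)\sum_jh_jb^j .
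\end{equation}
It remains to make $W$ negative. Normalize $h_0=1$, so that $h(\sigma)e^{-\sigma}$ is a probability density, and call its mean $\bar\sigma$. The generating function $\sum_jb^jL_j(\sigma)=(1-b)^{-1}e^{-b\sigma/(1-b)}$ and Jensen's inequality give
\begin{equation}
W\le1-\frac{1-p_B}{1-b}\exp\Big(-\frac{b\,\bar\sigma}{1-b}\Big).
\end{equation}
Since $b>p_B$, the right-hand side is negative once $\bar\sigma$ is small enough.

Take $h$ proportional to the square of $L_J^{(2)}=\sum_{i=0}^JL_i^{(1)}=\sum_{i=0}^J(J+1-i)L_i$. The $L_i^{(1)}$ are orthogonal for the weight $\sigma e^{-\sigma}$, with squared norms $i+1$. The $L_i$ are orthonormal for the weight $e^{-\sigma}$. Therefore
\begin{equation}
\bar\sigma=\frac{\sum_{i=1}^{J+1}i}{\sum_{i=1}^{J+1}i^2}=\frac3{2J+3},
\end{equation}
which tends to zero.

First choose $J$ so that $W<0$. Next choose $K$ so large that $\sum_jw_jq_j$ lies strictly below the right-hand side of eq.~\eqref{bell2}. That side does not depend on $M$, so eq.~\eqref{limit} gives a violation for large finite $M$. With the discretization of Section~\ref{sec:stat}, this proves Result~2(a).

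For the parameters of Ref.~\cite{source} and $\chi=1$, one can take $\ell=9$ and $J=1$. Then $h=(3-\sigma)^2/5=1+0.4L_1+0.4L_2$ and $W\simeq-0.14\,p_B$. The constant $C=55.4$ has not been optimized, and with it the proof requires $K$ above $10^{14}$.

\section{Local model below the threshold}\label{sec:local}

We let the parties share a classical Gaussian field. Alice applies thresholds to an intensity, in the spirit of Ref.~\cite{almeida}. To make the model exact, we first map the settings into a larger space by Krivine's method \cite{krivine}.

\paragraph{The model.}
Suppose Alice and Bob map their settings to unit vectors $U(u)$ and $U'(v)$ in a complex Hilbert space. They share a standard complex Gaussian field $\xi$ on that space. The amplitudes $\xi(U)$ and $\xi(U')$ have unit variance, and their correlation has modulus $|\omega|$, where $\omega=\langle U,U'\rangle$.

Alice reports $N_A=\lfloor|\xi(U)|^2/\ell_A\rfloor$, with $\ell_A=\ln(1/p_A)$. Bob's detector stays silent with probability $\exp(-n_B|\xi(U')|^2)$.

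Then $P(N_A\ge K)=p_A^K$, and the detector is silent with probability $1-p_B$. Given silence, $\xi(U')$ is Gaussian with variance $1-p_B$, so $\xi(U)$ is Gaussian with variance $1-p_B|\omega|^2$. Hence
\begin{equation}
P(N_A\ge K,\text{ no click})=(1-p_B)\exp\Big(-\frac{K\ell_A}{1-p_B|\omega|^2}\Big).
\end{equation}
Put $\varepsilon=rp_B$. The last expression agrees with eq.~\eqref{silent} for all $K$ provided that
\begin{equation}\label{need}
p_B|\omega|^2=\frac D{\ell_A+D},\qquad
D=\ln\frac{1-p_A\varepsilon|t|^2}{1-\varepsilon|t|^2}=\sum_{j\ge1}\frac{1-p_A^j}j\,(\varepsilon|t|^2)^j .
\end{equation}
The probabilities \eqref{silent} determine the full joint distribution. It therefore suffices to construct vectors that satisfy eq.~\eqref{need}.

\paragraph{The required overlap.}
Define the power series $F$ by $D=(1-p_A)\varepsilon|t|^2(1+F)$. Equation \eqref{need} holds if
\begin{equation}\label{omega}
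\omega=\sqrt{\Gamma/\ell_A}\;t\,(1+F)^{1/2}(1+D/\ell_A)^{-1/2}\equiv\sum_{j\ge0}k_j\,t|t|^{2j}.
\end{equation}
The hypothesis $0<\Gamma\le(1-3\varepsilon)\ell_A$ forces $\varepsilon<1/3$.

Measure a power series in $|t|^2$ by the sum of the absolute values of its coefficients. This norm is submultiplicative. Since $(1-p_A^j)/j\le1-p_A\le\ell_A$, both $F$ and $D/\ell_A$ have norm at most $\varepsilon'=\varepsilon/(1-\varepsilon)<1$. By the binomial series, each of the last two factors in eq.~\eqref{omega} has norm at most $(1-\varepsilon')^{-1/2}$. Thus
\begin{equation}
\Big(\sum_j|k_j|\Big)^2\le\frac\Gamma{\ell_A}\Big(\frac{1-\varepsilon}{1-2\varepsilon}\Big)^2\le\frac{(1-3\varepsilon)(1-\varepsilon)^2}{(1-2\varepsilon)^2}\le1 .
\end{equation}
The last step uses $(1-2\varepsilon)^2-(1-3\varepsilon)(1-\varepsilon)^2=\varepsilon(1-3\varepsilon+3\varepsilon^2)\ge0$.

\paragraph{The vectors.}
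Set
\begin{equation}
U_0=\bigoplus_j\sqrt{|k_j|}\;u^{\otimes(j+1)}\otimes\bar u^{\otimes j},\qquad
U_0'=\bigoplus_j\mathrm{sgn}(k_j)\sqrt{|k_j|}\;v^{\otimes(j+1)}\otimes\bar v^{\otimes j}.
\end{equation}
Their inner product is the series \eqref{omega}, and each has squared norm $\sum_j|k_j|\le1$. Complete them to unit vectors $U$ and $U'$ by adding components along two further orthogonal directions, one for each party. The inner product is unchanged, and each vector depends only on the local setting. This proves Result~2(b).

\end{document}
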